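# Smooth sequences over odd alphabets: unique ergodicity, superlinear complexity, and the failure of Sing's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassaigne and Henry proved linear factor complexity and uniform frequencies for a class of smooth sequences over two letters of the same parity, and left both properties open outside that class. We settle both questions. Uniform frequencies always exist, but every sequence outside their class fails to have linear complexity. The largest order of growth is $n\log\log n$ over $\{1,5\}$ and $n\log n$ over $\{1,b\}$ for odd $b\ge7$. We also prove that, over every odd alphabet, the number of smooth words of length $n$ is $\Theta(n^{1+s})$, where $1+s$ is strictly larger than the exponent conjectured by Sing.

## 1. Introduction

Let $\mathcal A=\{a,b\}$, where $1\le a<b$ are integers, and put $\bar a=b$, $\bar b=a$. The alphabet is *even* (*odd*) if both letters are even (odd). For $c\in\mathcal A$ and a finite or infinite word $v=v_0v_1\cdots$ over $\mathcal A$, let
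$$P_c(v)=c^{v_0}\,\bar c^{\,v_1}\,c^{v_2}\cdots .$$
For $w=w_0\cdots w_{k-1}$ put $P_w=P_{w_0}\circ\cdots\circ P_{w_{k-1}}$.

A sequence $x$ is *smooth* if there are sequences $x^{(0)}=x,x^{(1)},\ldots$ in $\mathcal A^{\mathbb N}$ and letters $t_0,t_1,\ldots$ such that $x^{(k)}=P_{t_k}(x^{(k+1)})$ for all $k$. The sequence $t=(t_k)$ is the *trace* of $x$. Every element of $\mathcal A^{\mathbb N}$ is the trace of exactly one smooth sequence (see [CH2, §2.1]). The *smooth words* are exactly the factors of smooth sequences [CH1].

Let $p_x(n)$ be the number of factors of $x$ of length $n$, and $p_\infty(n)$ the number of smooth words of length $n$. Let $|u|_w$ be the number of occurrences of $w$ in $u$. The sequence $x$ has *uniform frequencies* if, for every $w$, the ratio $|u|_w/|u|$ converges as $|u|\to\infty$ over the factors $u$ of $x$. This is equivalent to unique ergodicity of the subshift generated by $x$.

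### Previous results

Over even and odd alphabets, the fixed points of run-length encoding are morphic, by work of Dekking, Baake and Sing [D, BS, S]. All smooth sequences over these alphabets are recurrent (Brlek, Jamet and Paquin [BJP]). Jamet, Marcovici, Poirier and de la Rue [JMPR] proved uniform frequencies over $\{1,3\}$.

The strongest results are due to Cassaigne and Henry [CH2]. Their class $\mathscr M$ consists of:

- all smooth sequences over even or odd alphabets with $a>1$;
- the smooth sequences over odd alphabets $\{1,b\}$ whose trace either avoids some word $(1b)^n$ or ends in $(1b)^\omega$.

The class $\mathscr M'$ is obtained by adding all smooth sequences over $\{1,3\}$. They prove that a smooth sequence over an even or odd alphabet is always uniformly recurrent, and is linearly recurrent exactly when it lies in $\mathscr M$. They also prove that every $x\in\mathscr M'$ has uniform frequencies and satisfies $p_x(n)=\Theta(n)$.

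Both properties are left open for $x\notin\mathscr M'$ [CH2, Figure 1]. Over $\{1,b\}$ with $b\ge5$ odd, the open case covers almost every trace.

For smooth words, Sing conjectured, extending a conjecture of Dekking for $\{1,2\}$, that over every binary alphabet
$$p_\infty(n)=\Theta(n^\rho),\qquad \rho=\frac{\log(a+b)}{\log((a+b)/2)}$$
(see [CH1, CH2]). In [CH1] the lower bound is proved for all alphabets, and the upper bound for even alphabets. Over odd alphabets the best known upper bound is $O(n^\xi)$ with $\xi=\log(2\lambda)/\log\lambda$ [CH1]. Here $\lambda=(1+\sqrt{2b-1})/2$ if $a=1$, and otherwise $\lambda$ is the dominant root of $X^3-\frac{a+b}2X^2+\frac{(b-a)^2}4$.

### New results

**Theorem A.** *Every smooth sequence over an even or odd alphabet has uniform frequencies.*

Given a trace $t$, let $r_k$ be the largest $r\le k$ such that $t_{k-r}\cdots t_k$ has no two equal consecutive letters.

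**Theorem B.** *A smooth sequence over an even or odd alphabet satisfies $p_x(n)=O(n)$ if and only if it belongs to $\mathscr M'$.*

*More precisely, let $\mathcal A=\{1,b\}$ with $b\ge5$ odd, and put*
$$h(r)=\begin{cases}\log(r+2)&\text{if } b=5,\\ r+1&\text{if } b\ge7.\end{cases}$$

1. *There is $C=C(b)$ with the following property. If the trace of $x$ does not end in $(1b)^\omega$, then*
$$p_x(n)\le Cn\max_{0\le k\le 2\log_2n}h(r_k)\qquad(n\ge1),$$
*and for every $k$ there is an integer $n_k\in[2^{k/2},2b^k]$ with $p_x(n_k)\ge C^{-1}n_k\,h(r_k)$.*
2. *Every smooth $x$ satisfies $p_x(n)=O(n\,h(\log n))$. For a residual set of traces, $\limsup p_x(n)/(n\,h(\log n))>0$.*
3. *For almost every trace, with respect to the uniform Bernoulli measure,*
$$0<\limsup_{n\to\infty} \frac{p_x(n)}{n\,h(\log\log n)}<\infty.$$
4. *Every smooth $x$ satisfies $\liminf p_x(n)/n<\infty$.*

In particular, over these alphabets linear complexity is equivalent to linear recurrence. The proof uses an exact formula for $p_x$ (Proposition 3). The same formula gives $2\le p_x(n+1)-p_x(n)\le4$ for $n\ge b$ over every odd alphabet with $a\ge3$ (Corollary 4).

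Put $m=(a+b)/2$ and $d=(b-a)/2$. For $0\le q<m-1$, let $\sigma(q)$ be the positive solution $z$ of
$$(m+q)^{-z}+(m-q)^{-z}=1 .$$
By convexity, $\sigma$ is strictly increasing. Note that $1+\sigma(0)=\rho$.

**Theorem C.** *Let $\mathcal A$ be odd, and let $s$ be the abscissa of convergence of $\sum_{w\in\mathcal A^*}|P_w(aa)|^{-z}$. Then*
$$p_\infty(n+1)-p_\infty(n)=\Theta(n^{s}),\qquad p_\infty(n)=\Theta(n^{1+s}),$$
*and*
$$\sigma\Big(\frac{d^2}{bm}\Big)\le s\le\sigma\Big(\frac{d^2}{am}\Big).$$
*In particular $1+s>\rho$, so Sing's conjecture is false over every odd alphabet.*

The two bounds are defined because $m-d^2/m=ab/m>1$. They give, for example:

| Alphabet | Conjectured exponent $\rho$ | True exponent $1+s$ | Previous upper bound $\xi$ |
|---|---|---|---|
| $\{1,3\}$ | $2$ | in $(2.01,\ 2.11)$ | $\approx2.44$ |
| $\{1,5\}$ | $\approx1.631$ | in $(1.634,\ 1.77)$ | $2$ |
| $\{3,5\}$ | $1.5$ | in $(1.50004,\ 1.50012)$ | $\approx1.506$ |

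We make no claim about alphabets of mixed parity.

**Sources of the methods.** The two-letter blocks of Section 2 come from [BS, S, CH2]. The parity marking of Section 4 goes back to Dekking [D], and four-letter substitutions of this kind appear in [JMPR] for $\{1,3\}$. The bispecial factors were classified in [CH2], and the bispecial smooth words in [W, CH1]. We rederive both classifications in a form that gives their lengths. The orders $n\log n$ and $n\log\log n$ come from blocks with unequal growth rates, as in Pansiot's theorem on morphic words [P].

**Conventions.** The even cases of Theorems A and B are in [CH2], so from now on $\mathcal A$ is odd. Put $\alpha=(a-1)/2$ and $\beta=(b-1)/2$. Constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $\mathcal A$. Positions and runs are numbered from $0$.

## 2. Blocks

Fix a smooth sequence $x$ with trace $t$. Call $k$ a *repeat* if $t_k=t_{k+1}$. Call $x$ *exceptional* if $a=1$ and there are only finitely many repeats, and *regular* otherwise. Exceptional sequences belong to $\mathscr M$. If $x$ is regular, so is every $x^{(k)}$.

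Run number $i$ of $x^{(k)}$ starts at position
$$\phi_k(i)=\sum_{j<i}x^{(k+1)}_j\equiv i\pmod 2 .$$
This gives the following parity rule.

**(P)** *In $x^{(k)}$, runs of $t_k$ start at even positions and runs of $\bar t_k$ start at odd positions.*

Cut $x^{(k)}$ into pairs occupying positions $2i,2i+1$. By (P), each pair is $aa$, $t_k\bar t_k$ or $bb$. The maps $P_c$ preserve the parity of length, and $P_c(uv)=P_c(u)P_c(v)$ when $|u|$ is even. Thus $x$ decomposes into the *$k$-blocks*
$$\mathbf A_k=P_{t_0\cdots t_{k-1}}(aa),\qquad \mathbf M_k=P_{t_0\cdots t_{k-1}}(t_k\bar t_k),\qquad \mathbf B_k=P_{t_0\cdots t_{k-1}}(bb).$$
Their lengths $A_k,M_k,B_k$ are even, and equal $2$ when $k=0$.

The identity $P_c(ef)=(cc)^{(e-1)/2}\,c\bar c\,(\bar c\bar c)^{(f-1)/2}$ decomposes each $(k+1)$-block into at most $b$ blocks of level $k$. The coefficients below are the numbers of blocks of each kind:
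$$\begin{aligned}
A_{k+1}&=M_k+\alpha A_k+\alpha B_k,\\
B_{k+1}&=M_k+\beta A_k+\beta B_k,\\
M_{k+1}&=\begin{cases}M_k+\alpha A_k+\beta B_k&\text{if $k$ is a repeat},\\ M_k+\beta A_k+\alpha B_k&\text{otherwise.}\end{cases}
\end{aligned}\tag{1}$$
When we say that one block *contains* another, we refer to these decompositions.

**Lemma 1.**

1. *We have $A_k\le M_k\le B_k$, $M_k\le A_{k+1}$, $M_k<M_{k+1}$ and $B_{k+1}\le bB_k$. Also $A_{k+2}\ge2A_k$ and $M_{k+2}\ge2M_k$. Consequently*
$$\sum_{i\le k}A_i\le4A_k,\qquad \sum_{i\le k}M_i\le4M_k,\qquad 2^{k/2}\le M_k\le2b^k.$$
2. *If $a\ge3$ or $k$ is a repeat, then every $(k+2)$-block contains $\mathbf B_k$.*
3. *Every prefix of $x$ occurs at arbitrarily large even positions.*
4. *If $x$ is regular, then each of $a^a,a^b,b^a,b^b$ occurs as a complete run in each $x^{(k)}$.*

*Proof.* (1) The first inequalities follow from the recurrences, since $0\le\alpha<\beta$. The recurrences also give $M_{k+1}\ge M_k+A_k$. Hence $A_{k+2}\ge M_{k+1}\ge2A_k$ and $M_{k+2}\ge M_{k+1}+A_{k+1}\ge2M_k$.

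(2) Every $(k+2)$-block contains $\mathbf M_{k+1}$, which under either hypothesis contains $\mathbf B_k$.

(3) Both $x^{(k)}$ and $P_{t_k}(t_{k+1}\bar t_{k+1})$ begin with $t_k^{\,t_{k+1}}\bar t_k$. So the first $k$-block of $x$ is a prefix of $\mathbf M_{k+1}$, which every $(k+2)$-block contains. Let $k\to\infty$.

(4) By (2), the pair $bb$ appears in $x^{(j)}$ for arbitrarily large $j$. A pair $bb$ in $x^{(j)}$ produces both pairs $aa$ and $bb$ in $x^{(j-1)}$. Hence $aa$ and $bb$ occur in $x^{(k+1)}$, and they produce the four runs. ∎

## 3. Proof of Theorem A

Call a $k$-block *used* if it appears in the decomposition of $x$. We claim that, for infinitely many $k$, there is a used $k$-block $\mathbf X_k$ of maximal length among the used $k$-blocks that is contained in every $(k+2)$-block.

If $x$ is regular, take $\mathbf X_k=\mathbf B_k$, by Lemma 1(2).

Suppose $x$ is exceptional, with no repeat from $k$ on. For $j\ge k$, the sequence $x^{(j)}$ begins with $1$ or with $b1$, so $x$ begins with $\mathbf A_j$ or $\mathbf M_j$. Since $\alpha=0$, the decompositions (1) show that these two blocks consist of copies of $\mathbf A_k$ and $\mathbf M_k$ only. Letting $j\to\infty$, we see that $\mathbf B_k$ is not used. So we may take $\mathbf X_k=\mathbf M_k$. This proves the claim.

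We conclude with a Doeblin-type contraction argument. Fix a nonempty word $w$ and put
$$\gamma^-(u)=\frac{|u|_w}{|u|},\qquad \gamma^+(u)=\frac{|u|_w+|w|}{|u|}.$$
At most $|w|$ occurrences of $w$ cross a given cut. So if $u=u_1\cdots u_r$, then
$$\gamma^-(u)\ge\sum_i\frac{|u_i|}{|u|}\gamma^-(u_i),\qquad \gamma^+(u)\le\sum_i\frac{|u_i|}{|u|}\gamma^+(u_i).$$
Let $\gamma_k^-$ be the minimum of $\gamma^-$, and $\gamma_k^+$ the maximum of $\gamma^+$, over the used $k$-blocks. The intervals $[\gamma_k^-,\gamma_k^+]$ are nested.

Take $k$ as in the claim. A $(k+2)$-block consists of at most $b^2$ blocks of level $k$. So $\mathbf X_k$ occupies a proportion at least $b^{-2}$ of every used $(k+2)$-block. Therefore
$$\gamma^+_{k+2}\le b^{-2}\gamma^+(\mathbf X_k)+(1-b^{-2})\gamma_k^+,\qquad \gamma^-_{k+2}\ge b^{-2}\gamma^-(\mathbf X_k)+(1-b^{-2})\gamma_k^- .$$
Subtracting,
$$\gamma_{k+2}^+-\gamma_{k+2}^-\le(1-b^{-2})(\gamma_k^+-\gamma_k^-)+|w|/A_k .$$
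This holds for infinitely many $k$, and $A_k\to\infty$. So the intervals shrink to a point $\gamma$.

Any factor $u$ of $x$ is a product of used $k$-blocks and two end pieces of length at most $B_k$. Hence
$$\gamma_k^-\,(|u|-2B_k)\le|u|_w\le\gamma_k^+\,|u|+2B_k .$$
Letting first $|u|\to\infty$ and then $k\to\infty$ gives $|u|_w/|u|\to\gamma$. ∎

## 4. An exact formula for the complexity

### 4.1 Marks and lifts

Put a prime on the second, fourth, … letter of each run of $x^{(k)}$. A run $e^n$ becomes
$$R(e,n)=e\,(e'e)^{(n-1)/2}.$$
By (P), the even positions carry the marked letters $t_k$ and $(\bar t_k)'$, and the odd positions carry $\bar t_k$ and $t_k'$. Run number $i$ of $x^{(k)}$ is a run of $t_k$ exactly when $i$ is even. It follows that the marked $x^{(k)}$ is the image of the marked $x^{(k+1)}$ under the morphism $\tau_k$ given, for $e\in\mathcal A$, by
$$\begin{array}{lll}
\tau_k(e)=R(e,e),&\tau_k(e')=R(\bar e,e)&\text{if $k$ is a repeat},\\
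\tau_k(e)=R(\bar e,e),&\tau_k(e')=R(e,e)&\text{otherwise}.
\end{array}$$
For a marked word $v$, put $\|v\|_k=|\tau_0\cdots\tau_{k-1}(v)|$. This weight is additive, and $\|v\|_{k+1}=\|\tau_k(v)\|_k$. We have
$$\|aa'\|_k=A_k,\qquad\|ab\|_k=M_k,\qquad\|bb'\|_k=B_k,\tag{2}$$
because the left sides satisfy the recurrences (1) and equal $2$ when $k=0$.

Put $F_c(v)=P_c(ava)$, and define $F_w$ by composition as for $P_w$. Let $I=[i,j)$, with $1\le i\le j$, be an interval of positions in $x^{(k+1)}$. Its *lift* is the interval $[\phi_k(i)-a,\ \phi_k(j)+a)$ in $x^{(k)}$.

If $I$ carries the word $v$, its lift carries $F_c(v)$, where $c$ is the letter of run $i-1$. The two parities of $i$ give the two values of $c$. Every occurrence of $F_c(v)$ in $x^{(k)}$ is such a lift. Lifting preserves inclusion. An interval of $x^{(k)}$ that starts at a position $\ge k$ can be lifted $k$ times, to an interval of $x$.

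**Lemma 2.** *If such an interval $I$ of $x^{(k)}$ carries the marked word $v$, then its $k$-fold lift has length*
$$\|v\|_k+\sum_{i=0}^{k-1}\|R(c_i,a)R(c_i^*,a)\|_i ,$$
*where the letters $c_i,c_i^*$ depend only on $t$, $k$ and the parities of the endpoints of $I$. We have $c_i^*=c_i$ if $|I|$ is odd, and $c_i^*=\bar c_i$ if $|I|$ is even.*

*Proof.* The first lift carries $R(c,a)\,\tau_{k-1}(v)\,R(c^*,a)$, where $c$ and $c^*$ are the letters of the two neighbouring runs. These letters are determined by the parities of the endpoints, and they agree exactly when $|I|$ is odd. Lifting reverses the parity of both endpoints. Now use induction on $k$. ∎

For $k\ge1$, $e\in\mathcal A$ and odd $j\le b-2$, let $U_k(e,j)$ be the factor of $x$ carried by the $k$-fold lift of an occurrence of $R(e,j)$ in the marked $x^{(k)}$. If $x$ is regular, such occurrences exist by Lemma 1. They all start at positions of the same parity, so $U_k(e,j)$ is well defined.

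By Lemma 2 and the definition of $\tau_i$, the length of $U_k(e,a)$ is
$$S_k(e):=\|R(e,a)\|_k+2\sum_{i<k}\|R(c_i,a)\|_i ,\tag{3}$$
where $c_k=e$, and $c_i=\bar c_{i+1}$ if $i$ is a repeat, $c_i=c_{i+1}$ otherwise.

The word $R(e,b-2)$ has $d-1$ more pairs $e'e$ than $R(e,a)$. So Lemma 2 and (2) give $|U_k(e,b-2)|=S_k(e)+H_k(e)$, where
$$H_k(a)=(d-1)A_k,\qquad H_k(b)=(d-1)B_k\qquad(k\ge1).$$
We also set $S_0(e)=a$ and $H_0(e)=b-1-a$.

### 4.2 Bispecial factors

Consider a factorial language on $\mathcal A$ that contains both letters and in which every word extends on both sides. Let $\operatorname{Ext}(u)$ be the set of pairs of letters $(e,f)$ such that $euf$ is in the language. The word $u$ is *bispecial* if both projections of $\operatorname{Ext}(u)$ equal $\mathcal A$. Its *multiplicity* is then $|\operatorname{Ext}(u)|-3$. All other words have multiplicity $0$. Cassaigne's formula [C, Proposition 3.2] says that the complexity $p$ of the language satisfies
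$$p(n+1)-p(n)=1+\sum_{|u|<n}\operatorname{mult}(u).\tag{4}$$

We write $y^+=\max(y,0)$, and $[\,\cdot\,]$ for the indicator of a condition.

**Proposition 3.** *If $x$ is regular, then for all $n\ge1$*
$$p_x(n+1)-p_x(n)=2+\#\{(k,e)\in\mathbb N\times\mathcal A:\ S_k(e)<n\le S_k(e)+H_k(e)\},\tag{5}$$
$$p_x(n)=2n+\sum_{k\ge0}\sum_{e\in\mathcal A}\min\{(n-1-S_k(e))^+,\ H_k(e)\}.\tag{6}$$

*Proof.* By Lemma 1(3), every occurrence of a word in $x^{(k)}$ can be translated by arbitrarily large even amounts. So (4) applies, and we may disregard occurrences near the origin.

*Step 1: powers of a letter.* All four kinds of run occur, so the empty word $\varepsilon$ has multiplicity $1$. For $1\le j\le b-1$, the set $\operatorname{Ext}(e^j)$ contains $(e,\bar e)$ and $(\bar e,e)$. It contains $(e,e)$ exactly when $j\le b-2$, and $(\bar e,\bar e)$ exactly when $j=a$. Thus
$$\operatorname{mult}(e^j)=[j=a]-[j=b-1].$$
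The word $e^b$ is not bispecial.

*Step 2: reduction.* Let $u$ be a bispecial factor of $x^{(k)}$ containing both letters. Its first run can be a complete run and can also be prolonged, so it has length $a$. The same holds for its last run. Hence $u=F_c(v)$ for a unique letter $c$ and a unique shorter word $v$.

The letter preceding a lift that carries $F_c(v)$ is $\bar c$ or $c$, according as the letter preceding $v$ is $a$ or $b$. The right side behaves in the same way. So, up to renaming letters in each coordinate, $\operatorname{Ext}(F_c(v))$ is the set of extension pairs of those occurrences of $v$ in $x^{(k+1)}$ whose parity corresponds to $c$.

*Step 3: the possible words $v$.*

- Suppose $v$ contains both letters. By (P), all its occurrences have the same parity. So exactly one of $F_a(v),F_b(v)$ occurs in $x^{(k)}$, and its multiplicity is that of $v$ in $x^{(k+1)}$.
- Suppose $v=\varepsilon$. At each parity we see $aa$, $bb$ and exactly one of $ab,ba$. So the multiplicity is $0$.
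- Suppose $v=e^j$ with $j\ge1$. The parity determines whether the occurrences start with $e$ or with $e'$. A primed letter is always preceded and followed by $e$. So $F_c(v)$ can be bispecial only if $j$ is odd, $j\le b-2$, and the occurrences are marked $R(e,j)$. In that case $(e,\bar e)$ and $(\bar e,e)$ occur. The pair $(e,e)$ occurs exactly when $j\le b-4$, and $(\bar e,\bar e)$ exactly when $j=a$. So the multiplicity is $[j=a]-[j=b-2]$.

Iterate the reduction. If $d\ge2$, the factors of $x$ that contain both letters and have nonzero multiplicity are exactly the words $U_k(e,a)$, of multiplicity $1$, and $U_k(e,b-2)$, of multiplicity $-1$. They are pairwise distinct because the reduction is unique. If $d=1$ there are no such factors, and $H_k(e)=0$ for $k\ge1$.

Now (4) gives (5). Summing (5) from $p_x(1)=2$ gives (6). ∎

**Corollary 4.** *If $a\ge3$, then $2\le p_x(n+1)-p_x(n)\le4$ for every smooth $x$ and all $n\ge b$.*

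*Proof.* For $n\ge b$, the index $k=0$ does not contribute to (5). So it suffices to show that $S_{k+1}(e)\ge S_k(e)+H_k(e)$ for $k\ge1$. The word $U_{k+1}(e,a)$ is the $k$-fold lift of an interval $J$ of $x^{(k)}$ carrying some $F_c(e^a)$.

If $e=b$, then $J$ contains $a\ge3$ consecutive runs of length $b$. So it contains an occurrence of $R(b,b-2)$, and the inequality follows.

If $e=a$, then $J$ carries an alternating product of $2\alpha+3$ words $R(a,a)$ and $R(b,a)$. Let $J'=J$ if $c=a$. If $c=b$, let $J'$ be $J$ without its first and last positions. In both cases the endpoints of $J'$ have the same parities as those of an occurrence of $R(a,a)$. Moreover $J'$ contains one such occurrence and at least $\alpha(\alpha+1)$ disjoint pairs $bb'$ or $b'b$. By Lemma 2,
$$S_{k+1}(a)\ge S_k(a)+\alpha(\alpha+1)B_k .$$
By (1), $B_k\ge\beta(A_{k-1}+B_{k-1})$ and $A_k\le(\alpha+1)(A_{k-1}+B_{k-1})$. Hence $(\alpha+1)B_k\ge\beta A_k\ge H_k(a)$. Since $\alpha\ge1$, this finishes the proof. ∎

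## 5. Proof of Theorem B

In this section $a=1$ and $b\ge5$, so that $\alpha=0$ and $\beta=d\ge2$. By (1), $A_{k+1}=M_k$ and $B_{k+1}\ge2B_k$. Let $x$ be regular, and define
$$\nu(n)=\#\{k\ge1:\ M_k\le n<B_k\}.$$

**Proposition 5.** *For all $n\ge1$, we have $p_x(n)\asymp n\,(1+\nu(n))$.*

*Proof.* We first show that, for $k\ge1$,
$$S_k(1)\ge A_k,\qquad M_k\le S_k(b)\le9M_k.\tag{7}$$
Here (3) reads $S_k(e)=\|e\|_k+2\sum_{i<k}\|c_i\|_i$. By (2), an unprimed letter has weight at most $M_i$ at level $i$. So $S_k(b)\le M_k+2\sum_{i<k}M_i\le9M_k$.

Whether or not $k-1$ is a repeat, $\tau_{k-1}(\bar e)$ begins with $c_{k-1}$, and $\tau_{k-1}(e)$ begins with $\bar c_{k-1}$. For $e=1$ this gives
$$S_k(1)\ge\|\bar c_{k-1}c_{k-1}\|_{k-1}=M_{k-1}=A_k.$$
For $e=b$ it gives $\tau_{k-1}(1)=c_{k-1}$, so $S_k(b)\ge\|b\|_k+\|1\|_k=M_k$. This proves (7).

*Upper bound.* We split the sum in (6).

- The terms with $k=0$ total at most $2b$.
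- A term $(k,1)$ with $k\ge1$ vanishes unless $A_k\le n$. These terms total at most $4(d-1)n$.
- A term $(k,b)$ with $k\ge1$ vanishes unless $M_k\le n$. Those with $B_k\le n$ total at most $2(d-1)n$. There are $\nu(n)$ others, each at most $n$.

*Lower bound.* Suppose $k$ is counted by $\nu(n)$ and $M_k\le n/20$. Then $n-1-S_k(b)\ge n-10M_k\ge n/2$, and $H_k(b)\ge B_k>n$. So the term $(k,b)$ is at least $n/2$. Since $M_{k+10}\ge32M_k$, at most ten indices satisfy $n/20<M_k\le n$. Hence
$$p_x(n)\ge2n+\tfrac n2\,(\nu(n)-10)^+ .\qquad∎$$

Let $\theta>1$ be the positive root of $\theta^2=\theta+d$, and put $g(r)=\sum_{i=0}^r(d/\theta)^i$. If $b=5$, then $\theta=d=2$ and $g(r)=r+1$. If $b\ge7$, then $d^2>2d$, so $\theta<d$ and $g(r)\asymp(d/\theta)^r$. In both cases
$$1+\log g(r)\asymp h(r).\tag{8}$$

**Lemma 6.** *Let $r=r_k$ and $j=k-r$. Then*
$$B_j\le2M_j,\qquad M_k\asymp\theta^rM_j,\qquad B_k\asymp g(r)M_k .$$

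*Proof.* If $j=0$, then $B_j=M_j$. Otherwise $j-1$ is a repeat, so $M_j=M_{j-1}+dB_{j-1}$ and $B_j=M_j+dA_{j-1}\le2M_j$.

No index $i$ with $j\le i<k$ is a repeat. For these $i$, the recurrences (1) become
$$A_{i+1}=M_i,\qquad M_{i+1}=M_i+dA_i,\qquad B_{i+1}=dB_i+M_{i+1}.$$
So $Q_i=\theta M_i+dA_i$ satisfies $Q_{i+1}=\theta Q_i$. Since $\theta M_i\le Q_i\le\theta^2M_i$, we get $M_{j+i}\asymp\theta^iM_j$ for $0\le i\le r$. Finally,
$$B_k=d^rB_j+\sum_{i=1}^rd^{r-i}M_{j+i}\asymp M_j\sum_{i=0}^rd^{r-i}\theta^i=\theta^rg(r)M_j\asymp g(r)M_k.\qquad∎$$

*Proof of Theorem B.* **(1)** Suppose $\nu(n)>0$, and let $k$ be the least index it counts. Then $k\le2\log_2n$, because $M_k\le n$. Every counted index $j$ satisfies
$$2^{\lfloor(j-k)/2\rfloor}M_k\le M_j\le n<B_k .$$
So $\nu(n)\le2+2\log_2(B_k/M_k)\ll h(r_k)$, by Lemma 6 and (8). Proposition 5 gives the upper bound.

For the lower bound take $n_k=M_k$, and write $r=r_k$. Since $p_x(n)\ge2n$, we may assume that $r$ exceeds a large constant depending on $b$. For $0\le i\le r/2$ we have $r_{k-i}=r-i\ge\lceil r/2\rceil$. By Lemma 6 there is $\kappa=\kappa(b)>0$ such that
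$$B_{k-i}\ge\kappa\,g(\lceil r/2\rceil)\,\theta^{-i}M_k .$$
Hence $\nu(M_k)$ counts $k-i$ whenever $0\le i\le r/2$ and $\theta^i<\kappa\,g(\lceil r/2\rceil)$. Therefore
$$\nu(M_k)\ge\min\Big\{\frac r2,\ \log_\theta\big(\kappa\,g(\lceil r/2\rceil)\big)\Big\}\gg h(r).$$
Proposition 5 completes the proof of (1).

**The characterization.** If $x\notin\mathscr M'$, then $a=1$, $b\ge5$, $x$ is regular and $(r_k)$ is unbounded. By (1), $p_x(n)/n$ is unbounded. The converse is the result of [CH2] recalled in the introduction. That result also gives $p_x(n)=O(n)$ for exceptional $x$, so below we consider only regular sequences.

**(2)** The upper bound follows from (1) and $r_k\le k$. Consider the traces that have infinitely many repeats and satisfy $r_k\ge k/2$ for infinitely many $k$. They form a dense $G_\delta$ set. For them, (1) gives the positive upper limit, since $\log n_k\asymp k$.

**(3)** The events "$k$ is a repeat" are independent, each of probability $1/2$. So $x$ is almost surely regular, and $\Pr(r_k\ge r)=2^{-r}$ for integers $0\le r\le k$.

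By the Borel–Cantelli lemma, almost surely $r_k\le2\log_2k$ for all large $k$. The events $\{r_{j^2}\ge\lfloor\log_2j\rfloor\}$, for $j\ge2$, depend on disjoint sets of indices and have probabilities at least $1/j$. So almost surely infinitely many of them occur. Now apply (1).

**(4)** Let $k-1$ be a repeat. By Lemma 6, $B_{k-1}\le B_k/2\le M_k$. Also $M_{k+1}>M_k$. So $\nu(M_k)\le1$, and $p_x(M_k)\ll M_k$ by Proposition 5. There are infinitely many such $k$. ∎

## 6. Proof of Theorem C

The odd alphabet is arbitrary again. For $w\in\mathcal A^*$ put
$$\mu(w)=\tfrac12|P_w(aa)|,\qquad\Lambda(w)=\tfrac12|P_w(bb)|,$$
and for $y>0$ put
$$N(y)=\#\{w\in\mathcal A^*:\mu(w)\le y\}.$$
If $w=t_0\cdots t_{k-1}$, then $\mu(w)=A_k/2$ and $\Lambda(w)=B_k/2$. The letter $t_k$ can be chosen freely, so Lemma 1(1) gives $2\mu(w)\le|P_w(ef)|\le2\Lambda(w)$ for all four pairs $ef$. Hence
$$\mu(w)|v|\le|P_w(v)|\le\Lambda(w)|v|\qquad\text{whenever $|v|$ is even.}\tag{9}$$
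From (9) and Lemma 1(1),
$$\mu(u)\mu(v)\le\mu(uv)\le\Lambda(u)\mu(v),\qquad\Lambda(uv)\le\Lambda(u)\Lambda(v),\tag{10}$$
$$2^{\lfloor|w|/2\rfloor}\le\mu(w)\le\Lambda(w)\le b^{|w|}.\tag{11}$$
In particular $N(y)$ is finite. If $k$ is a repeat, Lemma 1 gives $A_{k+2}\ge B_k\ge b^{-2}B_{k+2}$. Thus
$$\Lambda(w)\le b^2\mu(w)\qquad\text{if $w$ is empty or ends in two equal letters.}\tag{12}$$

### 6.1 The growth of $N$

**Lemma 7.** *For $y\ge1$, we have $N(y)\asymp y^s$.*

*Proof.* We show that $N$ is multiplicative up to constants. Let $y,y'\ge1$.

*Upper bound.* Suppose $\mu(w)\le yy'$. Either $\mu(w)\le y$, or $w=ucv$ with $c$ a letter and $\mu(u)\le y<\mu(uc)$. In the second case $\mu(v)\le y'$, by (10). Hence
$$N(yy')\le N(y)+2N(y)N(y')\le3N(y)N(y').\tag{13}$$

*Lower bound.* The ratio $\Lambda/\mu$ can be unbounded, so we first show that it is bounded on most of the words counted by $N(y)$.

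Since $\mu(cw)\le b\mu(w)$ for both letters $c$, we have $N(Y/b)\le N(Y)/2$ for every $Y>0$. With $\eta=\log_b2$, this gives
$$N(y/T)\le2T^{-\eta}N(y)\qquad(T\ge1).$$

Write each word as $w=w'w''$, where $w'$ is the longest prefix ending in two equal letters, or is empty if there is none. The word $w''$ alternates, so there are at most two choices for it of each length. By (10) and (11), the number of $w$ with $\mu(w)\le y$ and $|w''|\ge\ell$ is at most
$$\sum_{r\ge\ell}2N\big(y\,2^{-\lfloor r/2\rfloor}\big)\le4N(y)\sum_{r\ge\ell}2^{-\eta\lfloor r/2\rfloor}.$$
Fix $\ell$, depending only on $b$, such that this is at most $N(y)/4$. Put $K=b^{\ell+2}$. If $|w''|<\ell$, then (10)–(12) give $\Lambda(w)\le K\mu(w)$.

At most $N(y)/2$ words satisfy $\mu(w)\le y/b$. So the set
$$G=\{u:\ y/b<\mu(u)\le y,\ \Lambda(u)\le Ky\}$$
has at least $N(y)/4$ elements.

If $u\in G$ and $\mu(v)\le y'$, then $\mu(uv)\le Kyy'$. If $u$ and $uu'$ both lie in $G$, then $\mu(u')<b$, so $|u'|<2b$ by (11). Thus any word has at most $2b$ prefixes in $G$, and the map $(u,v)\mapsto uv$ is at most $2b$-to-one. Together with (13), this gives
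$$N(y)N(y')\le8b\,N(Kyy')\le C_0\,N(yy'),\qquad C_0=24b\,N(K).\tag{14}$$

*Conclusion.* By (13), the nondecreasing function $T\mapsto\log(3N(2^T))$ is subadditive on $[0,\infty)$. By Fekete's lemma, the finite limit $s'=\lim_{y\to\infty}\log N(y)/\log y$ exists. Iterating (13) and (14) gives
$$(N(y)/C_0)^j\le N(y^j)\le(3N(y))^j .$$
Taking $j$-th roots and letting $j\to\infty$, we get $y^{s'}/3\le N(y)\le C_0\,y^{s'}$. By partial summation, $s'$ is the abscissa of convergence of $\sum_w\mu(w)^{-z}$. So $s'=s$. ∎

### 6.2 From $N$ to the number of smooth words

We apply (4) to the language of all smooth words, as in [W, CH1]. Steps 1 and 2 in the proof of Proposition 3 apply to this language. If $x$ is smooth, then so are both $P_a(x)$ and $P_b(x)$, so the parity restriction in Step 2 disappears. Thus $F_a(v)$ and $F_b(v)$ both have the same multiplicity as $v$.

The words of multiplicity $1$ are therefore the $F_w(\varepsilon)$ and the $F_w(e^a)$. The words of multiplicity $-1$ are the $F_w(e^{b-1})$. Here $w\in\mathcal A^*$ and $e\in\mathcal A$, and all these words are distinct.

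If $u$ is a prefix of $v$, then $F_c(u)$ is a prefix of $F_c(v)$. Hence
$$|F_w(\varepsilon)|\le|F_w(e^a)|\le|F_w(e^{b-1})| .$$
So the five words attached to $w$ contribute between $1$ and $3$ to the sum in (4) if $|F_w(\varepsilon)|<n$, and contribute $0$ otherwise. With $N_0(n)=\#\{w:|F_w(\varepsilon)|<n\}$, we get
$$1+N_0(n)\le p_\infty(n+1)-p_\infty(n)\le1+3N_0(n).\tag{15}$$

Let $w=t_0\cdots t_{k-1}$ with $k\ge1$, and choose $x$ whose trace begins with $w$. Lift $k$ times an empty interval at a large odd position of $x^{(k)}$. Each lift reverses the parity of the left endpoint. So the result carries $F_{\tilde w}(\varepsilon)$, where $\tilde w$ is obtained from $w$ by complementing $t_{k-2},t_{k-4},\ldots$. By Lemma 2, (2) and (1),
$$|F_{\tilde w}(\varepsilon)|=\sum_{i<k}\|R(a,a)R(b,a)\|_i=A_1+\cdots+A_k .$$
By Lemma 1(1), this lies between $2\mu(w)$ and $8\mu(w)$.

The map $w\mapsto\tilde w$ is a bijection, so Lemma 7 gives $N_0(n)\asymp n^s$. By (15), $p_\infty(n+1)-p_\infty(n)\asymp n^s$. Summing gives $p_\infty(n)\asymp n^{1+s}$.

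### 6.3 The bounds on $s$

Put $\chi(a)=-1$ and $\chi(b)=1$, so that $e=m+d\chi(e)$ for $e\in\mathcal A$. For a finite word $v$, let
$$D(v)=\sum_i\chi(v_i),\qquad E(v)=\sum_i(-1)^i\chi(v_i).$$
Run number $i$ of $P_c(v)$ has odd length $v_i$ and starts at a position congruent to $i$ modulo $2$. Its letter has sign $(-1)^i\chi(c)$. So, when $|v|$ is even,
$$|P_c(v)|=m|v|+dD(v),\qquad D(P_c(v))=\chi(c)\,d\,E(v),\qquad E(P_c(v))=\chi(c)\,|v| .$$

Given letters $c_1,c_2,\ldots$, put $L_k=\mu(c_k\cdots c_1)$. This number does not depend on $c_k$. Combining the three identities gives, for $k\ge2$,
$$L_{k+1}=mL_k+\chi(c_k)\chi(c_{k-1})\,d^2L_{k-2}.\tag{16}$$
Fix $c_1,\ldots,c_{k-1}$ and put $q_k=d^2L_{k-2}/L_k$. By (16), the two choices of $c_k$ give the two values $L_{k+1}=(m\pm q_k)L_k$.

Every word $w$ of length $2$ has $\mu(w)=am$ and $\Lambda(w)=bm$. So (9) gives $am\le L_k/L_{k-2}\le bm$, that is,
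$$q_-:=\frac{d^2}{bm}\le q_k\le\frac{d^2}{am}=:q_+ .$$

For $z>0$, let
$$Z_k(z)=\sum_{|w|=k}\mu(w)^{-z},\qquad\psi_z(q)=(m+q)^{-z}+(m-q)^{-z}.$$
Then, for $k\ge2$,
$$Z_k(z)=2\sum_{c_1,\ldots,c_{k-1}}L_k^{-z},\qquad Z_{k+1}(z)=2\sum_{c_1,\ldots,c_{k-1}}L_k^{-z}\,\psi_z(q_k).$$
Since $\psi_z$ is increasing on $[0,m)$,
$$\psi_z(q_-)\le\frac{Z_{k+1}(z)}{Z_k(z)}\le\psi_z(q_+).$$
Hence $\sum_kZ_k(z)$ diverges for $0<z\le\sigma(q_-)$ and converges for $z>\sigma(q_+)$. This proves $\sigma(q_-)\le s\le\sigma(q_+)$.

Finally $q_->0$, so $1+s\ge1+\sigma(q_-)>1+\sigma(0)=\rho$. This completes the proof of Theorem C. ∎
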